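\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Vanishing theorems via harmonic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's torsion-free and vanishing theorem for
simple normal crossing pairs, with real coefficients and for arbitrary
proper morphisms. It needs neither mixed Hodge theory nor a resolution
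theorem for reducible varieties. The point is that harmonic $(0,q)$-forms
with values in a semi-negative line bundle stay harmonic under pull-back.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the following theorem of Fujino
\cite[Theorem 1.1]{F1}. It extends results of Koll\'ar \cite{K},
Esnault--Viehweg \cite{EV}, and Ambro \cite{A1}. The variety $Y$ may be
reducible. It need not be quasi-projective, and it need not be a divisor on
a smooth variety.

\begin{thm}[{see Theorem \ref{final}}]\label{main}
Consider a simple normal crossing pair $(Y,\Delta)$ with $\Delta$ a
boundary $\mathbb R$-divisor, a proper morphism of varieties $f:Y\to X$,
and a Cartier divisor $L$ on $Y$. Assume that $L-(K_Y+\Delta)$ is
$f$-semi-ample. Then the following hold for all $q\geq 0$.
\begin{itemize}
\item[(i)] Each associated prime of $R^qf_*\cO_Y(L)$ is the generic point
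of $f(W)$ for some stratum $W$ of $(Y,\Delta)$.
\item[(ii)] If $\pi:X\to V$ is a projective morphism of varieties and
$L-(K_Y+\Delta)\sim_{\mathbb R}f^*H$ with $H$ a $\pi$-ample
$\mathbb R$-Cartier $\mathbb R$-divisor, then
$R^p\pi_*R^qf_*\cO_Y(L)=0$ for all $p>0$.
\end{itemize}
\end{thm}

The proof in \cite{F1} (see also \cite[Chapter 5]{F2}) starts from an
injectivity theorem that comes from mixed Hodge structures on compactly
supported cohomology. It then uses the resolution theorems for reducible
varieties of \cite{BM} and \cite{BV}, a vanishing theorem of Reid--Fukuda
type, and a Quot scheme to extend $L$ to a simple normal crossing
compactification. For projective $f$ there is a second proof \cite{F3},
valid also for analytic spaces. It reduces the problem to the smooth case
by the weight spectral sequence of mixed Hodge modules \cite{FFS}. Ambro
\cite{A3} treats a wider class of pairs, with rational coefficients, by
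descent from the injectivity theorem of \cite{A2}, which rests on
logarithmic Hodge--de Rham degeneration. See \cite{Mu} for injectivity
theorems on more general spaces.

The analytic approach goes back to Enoki \cite{En} and Takegoshi \cite{T}.
It was extended to reduced boundaries on K\"ahler manifolds by Matsumura
\cite{Ma}, Cao--P\u aun \cite{CP}, and Chan--Choi--Matsumura \cite{CCM1},
\cite{CCM2}; see also \cite{X}. These works use $L^2$ theory for singular
metrics, a Hodge decomposition for currents, or residue formulae for
adjoint ideal sheaves.

The only analysis in our proof is what Kodaira's vanishing theorem needs:
Hodge's theorem and the Bochner--Kodaira--Nakano identity, for a smooth
metric on a projective manifold. The other tools are one cyclic cover, the
theorems of Nagata and Hironaka, the rationality of quotient singularities,
and duality (see \ref{tools}). We do not assume Koll\'ar's theorem or any
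injectivity theorem.

\begin{say}[Harmonic viewpoint]\label{idea}
Statement (i) says that certain functions $t$ are not zero divisors on
cohomology. After compactifying and dualizing, we must show that
multiplication by $t$ is surjective on the cohomology of a Mayer--Vietoris
complex built from the strata. Surjectivity for each stratum does not
formally imply this. We need a right inverse that commutes with
restriction from one stratum to another.

Let $T$ be a projective manifold with a morphism $g:T\to\bP^N$, and let
$\nabla$ be the Chern connection of $g^*\cO(-j)$, where $j\geq1$. A
$(0,q)$-form $u$ with values in this bundle is harmonic if and only if
\[
\nabla u=0.
\]
No metric on $T$ occurs in this equation, so it is preserved by every
pull-back over $\bP^N$. Let $t$ be a linear form and let $t^*$ be the
smooth section of $\cO(-1)$ that is metrically dual to $t$. Then $t^*u$ is
$\bar\partial$-closed. If $g^*t\neq0$, the forms $t\cdot t^*u=|t|^2u$
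represent each cohomology class exactly once. So $u\mapsto t^*u$ provides
the right inverse. It is defined on forms and commutes with all
pull-backs, so it passes to the Mayer--Vietoris complex with no further
argument.

Since arbitrary morphisms are allowed, the strata can be compactified one
at a time. They need not fit together into a simple normal crossing variety
at infinity, and neither $L$ nor $\Delta$ has to be extended.
\end{say}

\begin{rem}\label{credit}
The closest earlier work is \cite{CCM1}, which also applies Enoki's method
on the strata. It uses $(n,q)$-forms, and produces harmonic forms on
smaller strata by a residue computation. Our pull-back of $(0,q)$-forms can
be regarded as the Serre dual of that construction. For one projective
manifold, Lemma \ref{harm} is Enoki's argument \cite{En} in dual form
(compare also \cite{T}). Our contribution is to use it as a functorial map
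of complexes, together with compactifications of the individual strata.
The other devices are borrowed. The cyclic cover is that of \cite{EV}, and
compatible smooth compactifications go back to \cite{D}. Corollary
\ref{inj} uses the classical cone construction. The induction proving (ii)
is Koll\'ar's \cite{K}, in the form used in \cite{A1} and \cite{F1}.
\end{rem}

Section \ref{sec2} contains the definitions, two elementary lemmas, and the
classical results that we quote. Section \ref{sec3} proves the lemma on
harmonic forms, and then torsion-freeness, injectivity, and vanishing, in
this order.

All schemes are separated and of finite type over $\mathbb C$. A variety is
a reduced scheme, possibly reducible or disconnected.

\section{Preliminaries}\label{sec2}

We begin with divisors and simple normal crossing pairs.

\begin{say}[Divisors]
Divisors such as $L$, $K_Y$, and $H$ matter only through their classes, and
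we pull them back and restrict them as classes. The symbol
$\sim_{\mathbb R}$ means equality in $\Pic\otimes\mathbb R$. A class is
{\em semi-ample} if it is a non-negative real combination of globally
generated line bundles. An {\em $f$-semi-ample} (resp.~{\em $\pi$-ample})
class is a positive real combination of $f$-semi-ample (resp.~$\pi$-ample)
line bundles. When the base is affine, such classes are semi-ample.
\end{say}

\begin{defn}[Simple normal crossing pairs]\label{snc}
A pair $(Y,\Delta)$ is {\em simple normal crossing} if each closed point of
$Y$ has a Zariski neighborhood that embeds in a smooth variety, with
regular parameters $x_1,\dots,x_r,y_1,\dots,y_s$ at that point, so that
\[
Y=(x_1\cdots x_r=0),\qquad \Delta=\sum_k\alpha_k(y_k=0)|_Y.
\]
We always assume that $\Delta$ is a {\em boundary}, that is,
$0\leq\alpha_k\leq1$. The variety $Y$ is Gorenstein, and $K_Y$ denotes the
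class of $\omega_Y$. Grouping the components of $\Delta$ by coefficient, we
write
\[
\Delta=S+B,\qquad S=\lfloor\Delta\rfloor,\qquad B=\sum_k b_kB_k,
\]
where the $b_k\in(0,1)$ are distinct and the $B_k$ are reduced. The local
description shows that $S$ and the $B_k$ are Cartier.
\end{defn}

\begin{defn}[Strata]\label{strata}
Let $Z_1,\dots,Z_l$ be the irreducible components of $Y$ together with
those of $S$. For $\emptyset\neq I\subset\{1,\dots,l\}$ put
$Z_I=\bigcap_{i\in I}Z_i$. Each $Z_I$ is locally defined by some of the
parameters above, so it is smooth. The {\em strata} of $(Y,\Delta)$ are
the irreducible components of the $Z_I$. Equivalently, as in \cite{F1},
they are the components of $Y$ and the images of the log canonical centers
of the normalized pair. We put
\[
\mathcal I=\{I\mid Z_i\text{ is a component of $Y$ for at least one }
i\in I\}.
\]
\end{defn}

\begin{say}[General divisors]\label{bertini}
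Let $A$ be a general member of a finite-dimensional base point free linear
system on $Y$. By Bertini's theorem, $A$ cuts each stratum of
$(Y,\lceil\Delta\rceil)$ in a smooth, possibly empty, divisor. So at a
point of $A$, an equation of $A$ can be taken as a parameter $y_k$ with
$\alpha_k=0$. Hence $(A,\Delta|_A)$ is a simple normal crossing pair. For
$0<a<1$, the pair $(Y,\Delta+aA)$ is also simple normal crossing, with the
same strata as $(Y,\Delta)$.
\end{say}

\begin{lem}[Mayer--Vietoris sequence]\label{mv}
The alternating sums of the restriction maps give an exact sequence
\[
0\to\cO_Y(-S)\to\bigoplus_{I\in\mathcal I,\,|I|=1}\cO_{Z_I}
\to\bigoplus_{I\in\mathcal I,\,|I|=2}\cO_{Z_I}\to\cdots.
\]
\end{lem}

\begin{proof}
Consider first the complex
$0\to\cO_Y\to\bigoplus_{|I|=1}\cO_{Z_I}\to\cdots$ formed with all non-empty
$I$. Its completion at a closed point is a product of complexes indexed by
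the monomials in the parameters that are non-zero on $Y$. The factor of a
monomial is the augmented cochain complex of a non-empty simplex, whose
vertices are the $Z_i$ on which the monomial is non-zero. So the complex is
exact. For the same reason
$0\to\cO_S\to\bigoplus_{I\notin\mathcal I,\,|I|=1}\cO_{Z_I}\to\cdots$ is
exact. The first complex surjects onto the second, and our sequence is the
kernel.
\end{proof}

The next lemma disposes of $B$ and of the semi-ample part of $L$.

\begin{lem}[Cyclic cover]\label{cover}
Let $L$ be a Cartier divisor with $L-(K_Y+\Delta)$ semi-ample. Then there
is a finite flat morphism $\gamma:\widetilde Y\to Y$ such that
\begin{itemize}
\item[(a)] $\gamma$ is \'etale over an open set $Y^\circ$ that meets every
stratum,
\item[(b)] each $\widetilde Z_I=\widetilde Y\times_YZ_I$ is normal with
only quotient singularities, and
\item[(c)] $\cO_Y(K_Y-L)$ is a direct summand of
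$\gamma_*\gamma^*\cO_Y(-S)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $L-(K_Y+\Delta)\sim_{\mathbb R}\sum a_iA_i$, where $0<a_i<1$ and the
$A_i$ are general members of base point free systems. By \ref{bertini} we
may add $\sum a_iA_i$ to $B$. Then $M=K_Y+S-L$ satisfies
$M+\sum b_kB_k\sim_{\mathbb R}0$. This is a system of linear equations for
the $b_k$ that is defined over $\mathbb Q$. Moving the $b_k$ slightly, we
may assume that they are rational. These changes affect neither $S$ nor the
$Z_I$.

Choose $m\geq2$ with $mB$ integral and $\cO_Y(mM+mB)\simeq\cO_Y$. This
isomorphism and the inequalities
$\lfloor iB\rfloor+\lfloor i'B\rfloor\leq\lfloor(i+i')B\rfloor$ make
\[
\mathcal R=\bigoplus_{i=0}^{m-1}\cO_Y(iM+\lfloor iB\rfloor)
\]
a locally free $\cO_Y$-algebra. Put $\widetilde Y=\Spec_Y\mathcal R$. Over
$Y^\circ=Y\setminus\Supp B$ we are locally adjoining an $m$-th root of a
unit, which gives (a). The summand $i=1$ gives (c).

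On the smooth variety $Z_I$, the divisor $\sum B_k|_{Z_I}$ is reduced with
simple normal crossings. Hence
$\lfloor iB\rfloor|_{Z_I}=\lfloor iB|_{Z_I}\rfloor$, and
$\widetilde Z_I$ is the usual normalized cyclic cover obtained by taking
the $m$-th root of $mB|_{Z_I}$. Such a cover has only quotient
singularities (see \cite[\S3]{EV} for both facts). This is (b).
\end{proof}

\begin{say}[Classical results]\label{tools}
Besides Chow's lemma, Serre vanishing, and GAGA for proper morphisms, we
use the following.
\begin{itemize}
\item[(1)] A morphism of schemes factors as a dense open immersion followed
by a proper morphism (Nagata; see \cite{C}). An irreducible variety has a
resolution of singularities that is an isomorphism over its smooth locus
\cite{Hi}.
\item[(2)] If $Z$ is smooth or has only quotient singularities, and
$h:T\to Z$ is proper and birational with $T$ smooth, then
$\cO_Z\simeq Rh_*\cO_T$ \cite[Theorem 5.10 and Proposition 5.15]{KM}.
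\item[(3)] If $Y$ is Gorenstein of pure dimension $n$, $L$ is Cartier, and
$f:Y\to\bA^N$ is proper, then
\[
\RHom(Rf_*\cO_Y(K_Y-L),\omega_{\bA^N})[N-n]\simeq Rf_*\cO_Y(L).
\]
If $\mathcal C$ is a bounded complex with coherent cohomology on $\bP^N$,
then $\mathbb H^{N-i}(\RHom(\mathcal C,\omega_{\bP^N}))$ is naturally dual
to $\mathbb H^i(\mathcal C)$. See \cite{Ha}. The second statement also
holds for analytic sheaves, by GAGA and induction on the number of non-zero
cohomology sheaves.
\item[(4)] Let $F$ be a hermitian line bundle on a compact K\"ahler
manifold $(T,\kappa)$, with Chern connection $\nabla=\nabla'+\bar\partial$
and curvature $\Theta=\nabla^2$. Each class in $H^q(T,F)$ has a unique
harmonic representative. The Laplacians of $\bar\partial$ and $\nabla'$
satisfy $\Box''=\Box'+[\sqrt{-1}\,\Theta,\Lambda]$, where $\Lambda$ is the
adjoint of $\kappa\wedge\cdot$ \cite[Chapters VI and VII]{Dem}.
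\end{itemize}
\end{say}

\section{Vanishing theorems}\label{sec3}

We first carry out the analytic part of the proof.

\begin{say}[Notation]\label{forms}
Put $\bP=\bP^N$ and give $\cO_\bP(1)$ the Fubini--Study metric. For
$t\in H^0(\bP,\cO_\bP(1))$, let $t^*=\langle\,\cdot\,,t\rangle$. This is a
$C^\infty$ section of $\cO_\bP(-1)$ with $t\,t^*=|t|^2$.

Let $T$ be a smooth complete variety with a morphism $g:T\to\bP$, and let
$j\geq1$. We write $C^q_j(T)$ for the space of $C^\infty$ forms of type
$(0,q)$ with values in $g^*\cO_\bP(-j)$, and put
\[
P^q_j(T)=\{u\in C^q_j(T)\mid\nabla u=0\}.
\]
Here $\nabla$ is the Chern connection of the pulled back metric. By type,
$\nabla u=0$ means $\nabla'u=0$ and $\bar\partial u=0$. Pull-back along a
morphism $T'\to T$ over $\bP$ commutes with $\bar\partial$, with $\nabla$,
and with multiplication by $t$ and $t^*$.
\end{say}

\begin{lem}[Harmonic lemma]\label{harm}
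Assume that $t$ vanishes identically on no component of $T$.
\begin{itemize}
\item[(a)] If $u\in P^q_j(T)$, then $\bar\partial(t^*u)=0$.
\item[(b)] The map $P^q_j(T)\to H^q(T,g^*\cO_\bP(-j))$ given by
$u\mapsto[\,|t|^2u\,]$ is bijective.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $T$ is connected.
\setcounter{step}{0}
\begin{step}
The form $\eta=-\sqrt{-1}\,\Theta$ is the pull-back of a positive
$(1,1)$-form on $\bP$. At any given point of $T$ we can therefore write
$\eta=\sqrt{-1}\sum\theta_k\wedge\bar\theta_k$, where the $\theta_k$ are a
basis of the space of $(1,0)$-covectors pulled back from $\bP$. If
$\nabla u=0$, then $\Theta\wedge u=\nabla^2u=0$, that is,
$\sum\theta_k\wedge(\bar\theta_k\wedge u)=0$. The $\theta_k$ are
independent and $\bar\theta_k\wedge u$ has type $(0,q+1)$, so
$\bar\theta_k\wedge u=0$ for every $k$. Now $\bar\partial t^*$ is pulled
back from $\bP$, so it is a combination of the $\bar\theta_k$. Hence
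$\bar\partial(t^*u)=\bar\partial t^*\wedge u=0$. This proves (a). In
particular $|t|^2u=t\cdot t^*u$ is $\bar\partial$-closed.
\end{step}
\begin{step}
We prove (b) when $T$ is projective. Fix a K\"ahler form $\kappa$. A form
$u\in C^q_j(T)$ is killed by $\Lambda$ and by the adjoint of $\nabla'$,
because of its type. So \ref{tools}\,(4) gives
\[
\|\bar\partial u\|^2+\|\bar\partial^*u\|^2
=\|\nabla'u\|^2+\int_T\langle\eta\wedge u,\kappa\wedge u\rangle\,dV.
\]
At a point, write $\kappa=\sqrt{-1}\sum e_k\wedge\bar e_k$ and
$\eta=\sqrt{-1}\sum\lambda_ke_k\wedge\bar e_k$ with $\lambda_k\geq0$. The
integrand is then $\sum\lambda_k|\bar e_k\wedge u|^2\geq0$. Thus a harmonic
form satisfies $\nabla u=0$. Conversely, if $\nabla u=0$, then
$\eta\wedge u=0$, the right-hand side vanishes, and $u$ is harmonic.

So $P^q_j(T)$ is the space of harmonic forms, and the two spaces in (b)
have the same finite dimension. If $|t|^2u$ is $\bar\partial$-exact, then
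it is orthogonal to the harmonic form $u$. This means
$\int_T|t|^2|u|^2dV=0$, and so $u=0$.
\end{step}
\begin{step}
In general, choose a birational morphism $\mu:T'\to T$ with $T'$ smooth and
projective. By \ref{tools}\,(2), $\mu^*$ is bijective on the cohomology
groups in (b). It remains to show that the injection
$\mu^*:P^q_j(T)\to P^q_j(T')$ is onto. An element of $P^q_j(T')$ gives a
form $u$ with $\nabla u=0$ outside a closed subset of $T$ of codimension at
least two. In a local holomorphic frame $e$, write $u=u_0\otimes e$. The
equation $\nabla'u=0$ reads $\partial(|e|^2u_0)=0$, so the coefficients of
$|e|^2u_0$ are antiholomorphic. By Hartogs' theorem $u$ extends smoothly to
$T$, and $\nabla u=0$ by continuity.\qedhere
\end{step}
\end{proof}

Next we compactify the strata.

\begin{lem}\label{comp}
In the situation of Lemma \ref{cover}, let
$\varphi:\widetilde Y\to\bA^N\subset\bP$ be proper over $\bA^N$. Then
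there are
\begin{itemize}
\item smooth complete varieties $T_I$ with morphisms $g_I:T_I\to\bP$, for
$I\in\mathcal I$,
\item morphisms $T_I\to T_J$ over $\bP$ for $J\subset I$ in $\mathcal I$,
compatible with composition, and
\item proper birational morphisms
$h_I:g_I^{-1}(\bA^N)\to\widetilde Z_I$ over $\bA^N$, compatible with
$T_I\to T_J$ and $\widetilde Z_I\subset\widetilde Z_J$.
\end{itemize}
\end{lem}

\begin{proof}
By Nagata's theorem, $\widetilde Y$ is a dense open subscheme of a scheme
$\overline Y$ that is proper over $\bP$. Since $\varphi$ is proper,
$\widetilde Y$ is the whole inverse image of $\bA^N$. The variety
$U_I=\gamma^{-1}(Z_I\cap Y^\circ)$ is smooth. It is dense in
$\widetilde Z_I$ because $\gamma$ is flat.

We construct $T_I$, containing $U_I$ as a dense open set, by induction on
$|I|$. Take the closure of $U_I$ under the diagonal immersion
\[
U_I\to\overline Y\times\prod_{J\in\mathcal I,\ J\subsetneq I}T_J.
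\]
Resolve each irreducible component of the closure without changing $U_I$,
and let $T_I$ be the disjoint union of these resolutions. The projections
give $T_I\to T_J$ and $T_I\to\overline Y$, and the latter gives $g_I$ and
$h_I$. All the compatibilities hold on the dense set $U_I$, and hence
everywhere.
\end{proof}

The following theorem is the core of the paper.

\begin{thm}[Torsion-free theorem]\label{tf}
Let $(Y,\Delta)$ be a simple normal crossing pair with $Y$ proper over an
affine variety, and let $L$ be a Cartier divisor with $L-(K_Y+\Delta)$
semi-ample. If $t\in H^0(Y,\cO_Y)$ vanishes identically on no stratum,
then multiplication by $t$ is injective on $H^q(Y,\cO_Y(L))$ for all $q$.
\end{thm}

\begin{proof}
We may assume that $Y$ is connected, hence of pure dimension $n$. Choose a
proper morphism $f:Y\to\bA^N$ having $t$ as one of its coordinates. We
write $t$ also for the corresponding linear form on $\bP$. Apply Lemma
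\ref{cover}, and then Lemma \ref{comp} with $\varphi=f\circ\gamma$. Each
component of $\widetilde Z_I$ dominates a stratum. So $t$ vanishes
identically on no component of $T_I$.

\setcounter{step}{0}
\begin{step}[Surjectivity]
Regard $C^\bullet_j(T_I)$ as a complex with differential $\bar\partial$,
and $P^\bullet_j(T_I)$ as a complex with zero differential. Let $C_j$ be
the total complex of
\[
\bigoplus_{I\in\mathcal I,\,|I|=1}C^\bullet_j(T_I)\to
\bigoplus_{I\in\mathcal I,\,|I|=2}C^\bullet_j(T_I)\to\cdots,
\]
where the first column has degree zero and the arrows are alternating sums
of pull-backs. Define $P_j$ in the same way. By \ref{forms} and Lemma
\ref{harm}\,(a), we have maps of complexes
\[
P_j\xrightarrow{\ t^*\ }C_{j+1}\xrightarrow{\ t\ }C_j.
\]
By Lemma \ref{harm}\,(b), the composite is a quasi-isomorphism on each of
the finitely many columns. Hence it is a quasi-isomorphism, and
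\begin{equation}\label{surj}
t:H^i(C_{j+1})\to H^i(C_j)\ \text{ is surjective for all $i$ and all
$j\geq1$.}
\end{equation}
\end{step}

\begin{step}[Sheaves]
From now on we use analytic sheaves, as GAGA allows. Let
$\mathcal E^\bullet_I$ be the Dolbeault resolution of $\cO_{T_I}$. Let
$\mathcal C$ be the total complex formed as above from the complexes
$g_{I*}\mathcal E^\bullet_I$. It is a bounded complex of fine
$\cO_\bP$-modules, and its cohomology is coherent because the sheaves
$R^ig_{I*}\cO_{T_I}$ are coherent. Since
$\Gamma(\bP,\mathcal C(-j))=C_j$, we have
\begin{equation}\label{hyper}
\mathbb H^i(\bP,\mathcal C(-j))=H^i(C_j).
\end{equation}

Now restrict to $\bA^N$. By Lemma \ref{cover}\,(b) and \ref{tools}\,(2),
$h_{I*}\mathcal E^\bullet_I$ is a resolution of $\cO_{\widetilde Z_I}$.
These resolutions are compatible with the restriction maps. Their terms are
$\varphi_*$-acyclic, because sheaves of $C^\infty$ forms have no higher
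direct images under $h_I$ or $\varphi\circ h_I$. The sequence of Lemma
\ref{mv} stays exact after the flat pull-back $\gamma^*$. So the total
complex of the $h_{I*}\mathcal E^\bullet_I$ resolves $\gamma^*\cO_Y(-S)$,
and
\[
\mathcal C|_{\bA^N}\simeq R\varphi_*\gamma^*\cO_Y(-S).
\]
By Lemma \ref{cover}\,(c), $Rf_*\cO_Y(K_Y-L)$ is a direct summand of
$\mathcal C|_{\bA^N}$ in the derived category.
\end{step}

\begin{step}[Duality]
Put $\mathcal K=\RHom(\mathcal C,\omega_\bP)[N-n]$, and let $\mathcal F$ be
its $q$-th cohomology sheaf, which is coherent. By \ref{tools}\,(3),
$\mathbb H^q(\bP,\mathcal K(j))$ is dual to
$\mathbb H^{n-q}(\bP,\mathcal C(-j))$. For $j\gg0$ it equals
$H^0(\bP,\mathcal F(j))$, by Serre vanishing. So \eqref{surj} and
\eqref{hyper} show that
\[
t:H^0(\bP,\mathcal F(j))\to H^0(\bP,\mathcal F(j+1))
\]
is injective for all $j\gg0$. Hence $t:\mathcal F\to\mathcal F(1)$ is
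injective. By Step 2 and \ref{tools}\,(3), $R^qf_*\cO_Y(L)$ is a direct
summand of $\mathcal F|_{\bA^N}$, so $t$ is injective on it. As
analytification is exact and faithful, $t$ is injective on the algebraic
sheaf $R^qf_*\cO_Y(L)$, whose module of global sections is
$H^q(Y,\cO_Y(L))$.\qedhere
\end{step}
\end{proof}

Applying Theorem \ref{tf} to the total space of a line bundle gives the
injectivity statement needed for (ii).

\begin{cor}[Injectivity theorem]\label{inj}
Let $(Y,\Delta)$ be a simple normal crossing pair with $Y$ proper over an
affine variety $V$. Let $A$ be an effective Cartier divisor containing no
stratum, with $\cO_Y(A)$ globally generated. Let $L$ be a Cartier divisor
such that $L-(K_Y+\Delta+\varepsilon A)$ is semi-ample for some
$0<\varepsilon<1$. Then the natural map
\[
H^q(Y,\cO_Y(L))\to H^q(Y,\cO_Y(L+A))
\]
is injective for all $q$.
\end{cor}

\begin{proof}
Consider the $\bA^1$-bundle
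$\rho:Y'=\Spec_Y\bigoplus_{k\geq0}\cO_Y(kA)\to Y$ and its zero section $E$.
If $r$ sections generate $\cO_Y(A)$, they embed $Y'$ as a closed subscheme
of $Y\times\bA^r$. So $Y'$ is proper over $V\times\bA^r$.

Put $\Delta'=\rho^*\Delta+(1-\varepsilon)E$. Then $(Y',\Delta')$ is a
simple normal crossing pair, and its strata are the inverse images of those
of $(Y,\Delta)$. Since $K_{Y'}\sim\rho^*(K_Y+A)$ and $E\sim-\rho^*A$, the
class
\[
\rho^*L-(K_{Y'}+\Delta')\sim_{\mathbb R}
\rho^*\bigl(L-(K_Y+\Delta+\varepsilon A)\bigr)
\]
is semi-ample. The section defining $A$ is a function $t$ on $Y'$,
homogeneous of degree one, that vanishes identically on no stratum. By
Theorem \ref{tf}, $t$ is injective on
\[
H^q(Y',\cO_{Y'}(\rho^*L))=\bigoplus_{k\geq0}H^q(Y,\cO_Y(L+kA)).
\]
On the summand $k=0$ this is the assertion.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{final}
Let $(Y,\Delta)$, $f:Y\to X$, and $L$ be as in Theorem \ref{main}, and put
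$\mathcal F^q=R^qf_*\cO_Y(L)$.
\begin{itemize}
\item[(i)] Each associated prime of $\mathcal F^q$ is the generic point of
$f(W)$ for some stratum $W$ of $(Y,\Delta)$.
\item[(ii)] If $\pi:X\to V$ is projective and
$L-(K_Y+\Delta)\sim_{\mathbb R}f^*H$ with $H$ $\pi$-ample, then
$R^p\pi_*\mathcal F^q=0$ for all $p>0$ and $q\geq0$.
\end{itemize}
\end{thm}

\begin{proof}
We prove (i) in Step 1 and (ii) in Steps 2 and 3.
\setcounter{step}{0}
\begin{step}
Let $\mathfrak p$ be an associated prime of $\mathcal F^q$. Replace $X$ by
an affine neighborhood $\Spec R$ of $\mathfrak p$ that misses every $f(W)$
not containing $\mathfrak p$. For each remaining stratum $W$, the prime
ideal $\mathfrak p_W$ of $f(W)$ is contained in $\mathfrak p$. Suppose that
all these inclusions are strict. By prime avoidance there is a
$t\in\mathfrak p$ lying in no $\mathfrak p_W$. By Theorem \ref{tf}, $t$ is
not a zero divisor on the $R$-module $H^q(Y,\cO_Y(L))$. This is impossible,
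since $\mathfrak p$ is an associated prime of that module.
\end{step}

\begin{step}
For (ii) we may assume that $V$ is affine, and we must show that
$H^p(X,\mathcal F^q)=0$ for $p>0$. We use induction on $\dim Y$, starting
from $Y=\emptyset$. In this step we treat $p\geq2$.

Write $H\sim_{\mathbb R}aH_1+H_2$, where $a>0$, $H_1$ is ample and Cartier,
and $H_2$ is semi-ample. Choose an integer $m>a$ such that $\cO_X(mH_1)$ is
globally generated and
\begin{equation}\label{serre}
H^p(X,\mathcal F^q(mH_1))=0\quad\text{for all $p>0$ and all $q$.}
\end{equation}
Let $\sigma$ be a general element of a finite-dimensional space of sections
generating $\cO_X(mH_1)$, and let $A$ be the divisor of $f^*\sigma$. By
(i), $\sigma$ vanishes at no associated prime of any $\mathcal F^q$. So the
long exact sequence of direct images breaks into short exact sequences
\[
0\to\mathcal F^q\xrightarrow{\ \sigma\ }\mathcal F^q(mH_1)\to
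R^qf_*\cO_A(L+A)\to0.
\]
By \ref{bertini}, $(A,\Delta|_A)$ is a simple normal crossing pair. By
adjunction,
\[
(L+A)|_A-(K_A+\Delta|_A)\sim_{\mathbb R}(f|_A)^*H.
\]
By induction, $R^qf_*\cO_A(L+A)$ has no higher cohomology. Together with
\eqref{serre}, this gives $H^p(X,\mathcal F^q)=0$ for all $p\geq2$ and all
$q$.
\end{step}

\begin{step}
By Step 2, the Leray spectral sequence of $f$ identifies
$H^1(X,\mathcal F^q)$ with the kernel of the upper arrow in the commutative
diagram
\[
\begin{array}{ccc}
H^{q+1}(Y,\cO_Y(L))&\longrightarrow&H^0(X,\mathcal F^{q+1})\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H^{q+1}(Y,\cO_Y(L+A))&\longrightarrow&H^0(X,\mathcal F^{q+1}(mH_1)).
\end{array}
\]
The lower arrow is bijective by \eqref{serre}. The left arrow is injective
by Corollary \ref{inj} with $\varepsilon=a/m$, since
$L-(K_Y+\Delta+\varepsilon A)\sim_{\mathbb R}f^*H_2$. Hence the upper arrow
is injective, and $H^1(X,\mathcal F^q)=0$.\qedhere
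\end{step}
\end{proof}

\end{document}
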